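# A scalar proof of the recursion for optimal estimators under cascade rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowalski and Wesołowski gave an explicit recursion for the best linear unbiased estimator of the current mean in a rotating survey with gaps. We give a short, elementary proof of their formulas. Subtracting from each observation a multiple of the previous observation of the same unit reduces the problem to one scalar recurrence. The same argument gives a recursion for every pattern, without their two technical assumptions. It also shows that their second assumption must be read as solvability of a linear system, since full rank alone is not enough.

## 1. Statement and background

### The model

Fix $0<|\rho|<1$. The response $X_{i,t}$ of unit $i$ on occasion $t$, for $i,t\in\mathbb Z$, satisfies
$$\mathbb E X_{i,t}=\mu_t,\qquad \operatorname{Cov}(X_{i,t},X_{i',t'})=\delta_{ii'}\rho^{|t-t'|}.$$
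Fix $N\ge2$, and let $X_t$ be the vector with coordinates $X_t(k)=X_{t+k-1,t}$, $1\le k\le N$. Only the coordinates in a set $J$ containing $1$ and $N$ are observed. The complement $H$ of $J$ has $h$ elements and consists of maximal runs, called *gaps*, of sizes $n_1,\dots,n_s$. Put $p=1+\max n_j$, with $p=1$ if there are no gaps.

A linear estimator is a mean-square convergent series $\sum_{i\ge0}w_i^TX_{t-i}$ whose weights $w_i\in\mathbb R^N$ vanish on $H$. It is unbiased for $\mu_t$ if $\mathbf 1^Tw_i=\delta_{i0}$. The best linear unbiased estimator (BLUE) $\hat\mu_t$ is the unbiased one of least variance.

Patterson [5] found a one-step recursion for the BLUE when there are no gaps. Kowalski [2] treated gaps of size one, and Wesołowski [6] treated the pattern $110011$. The general result is Theorem 3.1 of Kowalski and Wesołowski [3], which we now state.

### The theorem of Kowalski and Wesołowski

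Let $T_j$ be the Chebyshev polynomials of the first kind, and let $\mathbf T_n(x)=(T_{|i-j|}(x))_{i,j=1}^n$. Let $R_n$ be the $n\times n$ tridiagonal matrix with diagonal entries $1+\rho^2$ and adjacent entries $-\rho$. Define
$$Q_p(x)=(N-1)\alpha+1-\rho^2-\alpha^2\sum_{j=1}^s\operatorname{tr}\big(\mathbf T_{n_j}(x)R_{n_j}^{-1}\big),\qquad \alpha=1+\rho^2-2\rho x.$$

**Assumption I.** $Q_p$ has distinct roots $x_1,\dots,x_p\notin[-1,1]$.

Write $2x_m=d_m+1/d_m$ with $0<|d_m|<1$, and set
$$A(z)=\prod_{m=1}^p(1-d_mz)=1-\sum_{l=1}^pa_lz^l,\qquad v_i(d)=d^i-\sum_{l=1}^ia_ld^{i-l},\qquad v_{-1}=0.$$
Let $e_1,\dots,e_N$ be the standard basis, and put $e_{N+1}=0$. Define $C$ by $C^Te_j=\rho e_{j+1}$, and let $\Delta=(I-CC^T)^{-1}$. For a complex array $c=(c_{j,m})$ with $j\in\{0\}\cup H$ and $1\le m\le p$, put
$$y_m=c_{0,m}\mathbf 1+\sum_{j\in H}c_{j,m}e_j,\qquad f_m=\Delta(I-d_mC)y_m.$$
In coordinates,
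$$f_m(j)=\frac{y_m(j)-\rho d_m\,y_m(j+1)}{1-\rho^2}\quad(j<N),\qquad f_m(N)=y_m(N).\tag{1}$$
The linear system $\mathbf Sc=(1,0,\dots,0)^T$ of [3] is
$$\textstyle\sum_m\mathbf 1^Tf_m=1,\tag{S1}$$
$$\textstyle\sum_mf_m(j)=0\qquad(j\in H),\tag{S2}$$
$$d_mf_m(j)-\rho f_m(j-1)=0\qquad(j\in H,\ 1\le m\le p).\tag{S3}$$
In [3] the matrix $\mathbf S$ is listed entry by entry. Substituting (1) into (S1)–(S2) gives its blocks $\widetilde{\mathbf G}(d_m)$, and substituting into (S3) gives its blocks $\mathbf G(d_m)$.

**Assumption II.** $\mathbf S$ has full rank.

**Theorem 1.** *Under Assumption I, the matrix $\mathbf S$ has full column rank. If $c$ solves (S1)–(S3), then for every $t$*
$$\hat\mu_t=\sum_{l=1}^pa_l\hat\mu_{t-l}+\sum_{i=0}^pr_i^TX_{t-i},\tag{2}$$
*where*
$$r_i=\sum_{m=1}^p\big(v_i(d_m)I-v_{i-1}(d_m)C^T\big)f_m.$$
*Moreover, $\operatorname{Var}\hat\mu_t=\sum_mc_{0,m}$.*

This is the theorem of [3], with one necessary correction. That paper uses Assumption II to mean that the system is uniquely solvable, and its statement says that $c$ "exists due to Assumption II". But $\mathbf S$ has more rows than columns as soon as there are two gaps, so full rank does not give existence. Proposition 3(b) shows that the literal reading is false. Since the printed statement includes the existence of $c$, Theorem 1 covers every case in which that statement is true.

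### What is new

The main contribution is the proof. The only earlier proof I know is the one in [3]. It keeps the unobserved coordinates and removes them with constraints. It then needs $h+1$ sequences of Lagrange multipliers, an algebra of non-commuting shifts, the inverse of a block covariance operator, an infinite block Vandermonde system and a Schur-complement determinant.

We need none of these. We construct the BLUE from one scalar sequence and a dimension count, and obtain the formulas of Theorem 1 from two telescoping sums. The construction also proves the following result.

**Theorem 2.** *For every pattern and every $0<|\rho|<1$, the polynomial $Q_p$ has degree $p$ and no root in $[-1,1]$. Define $a_1,\dots,a_p$ as above, counting roots with multiplicity. Let $q$ be the second largest of the distinct gap sizes, with $q=0$ if there are fewer than two distinct sizes. Then the BLUE exists, is unique, and satisfies*
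$$\hat\mu_t=\sum_{l=1}^pa_l\hat\mu_{t-l}+\sum_{i=0}^{p+q}r_i^TX_{t-i}$$
*with vectors $r_i$ that vanish on $H$ and do not depend on $t$.*

Theorem 2, the rank assertion in Theorem 1, and the next proposition appear to be new. In [3] the assumptions are established for $p\le2$ and for the pattern $110011$. Assumption I for a single gap is treated in [7].

**Proposition 3.**

*(a) If Assumption I holds and all gaps have the same size, then (S1)–(S3) has a solution. This covers every worked example in [3].*

*(b) For the pattern $101001$ and $\rho=1/2$, Assumptions I and II hold, but (S1)–(S3) has no solution, and (2) fails for every choice of $r_0,\dots,r_p$.*

Sections 2–4 prove Theorems 1 and 2. Section 5 proves Proposition 3 and is not needed for either theorem.

The ingredients are classical. Whitening of unequally spaced autoregressive data is standard; see [1]. Checking optimality through covariances goes back at least to [5]. Factorization (3) below is of Fejér–Riesz type, and spectral methods were applied to rotating panels in [4]. The idea of building the solution from the sequences $d_m^i$ is taken from [3]. No result of these papers is assumed.

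## 2. The polynomial $Q_p$ is a sum of squares

From now on, $k$ ranges over $J$. For $k<N$, let $k+g_k$ be the next element of $J$, and put $\rho_k=\rho^{g_k}$. Put $g_N=1$ and $\rho_N=0$. Then
$$\max_k g_k=p,\qquad \sum_{k<N}g_k=N-1,\qquad H=\{k+l:\ k\in J,\ 0<l<g_k\}.$$
Define
$$F(z)=\sum_{k}\frac{(1-\rho_kz^{g_k})(1-\rho_kz^{-g_k})}{1-\rho_k^2}.$$

**Lemma 4.** *If $x=(z+1/z)/2$, then $Q_p(x)=(1-\rho^2)F(z)$.*

*Proof.* Both sides are Laurent polynomials in $z$, so we may take $|z|=1$. Then $\alpha=|z-\rho|^2=|1-\rho z|^2$.

Let $g=n+1$, and let $D$ be the $n\times g$ matrix given by $(Dy)(j)=y(j+1)-\rho y(j)$. Then $DD^T=R_n$, and $\ker D$ is spanned by $\kappa=(1,\rho,\dots,\rho^n)^T$. Hence $D^TR_n^{-1}D$ is the orthogonal projection onto $\kappa^\perp$.

Put $\zeta=(1,z,\dots,z^n)^T$ and $\eta=(1,z,\dots,z^{n-1})^T$. Then $D\zeta=(z-\rho)\eta$ and $\mathbf T_n(x)=\operatorname{Re}(\eta\eta^*)$. By Pythagoras' theorem,
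$$\alpha\operatorname{tr}\big(\mathbf T_n(x)R_n^{-1}\big)=\zeta^*D^TR_n^{-1}D\zeta=g-\frac{|\kappa^T\zeta|^2}{\kappa^T\kappa}.$$
Summing the two geometric series gives
$$g\alpha-\alpha^2\operatorname{tr}\big(\mathbf T_n(x)R_n^{-1}\big)=(1-\rho^2)\frac{|1-\rho^gz^g|^2}{1-\rho^{2g}}.$$
This also holds for $g=1$, with the trace read as $0$. Sum it over $g=g_k$ for $k<N$, and add $1-\rho^2$ for $k=N$. ∎

On $|z|=1$ every term of $F$ is nonnegative, and the term $k=N$ equals $1$. So $Q_p>0$ on $[-1,1]$. The highest power of $z$ in $F$ is $z^p$, so $\deg Q_p=p$.

Thus $d_1,\dots,d_p$ are always defined. The nonreal ones occur in conjugate pairs, so $A$ is real, and $a_p\ne0$. Since $(1-d_mz)(1-d_m/z)=2d_m(x_m-x)$, we have
$$F(z)=\text{const}\cdot A(z)A(1/z).\tag{3}$$

## 3. Construction of the BLUE and proof of Theorem 2

The optimization problem for the weights does not involve the means, and the recursions are identities between weights. We may therefore centre all variables.

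### A family of estimators

The unit in position $k<N$ at time $t$ was last observed at time $t-g_k$, in position $k+g_k$. Put
$$Z_t(k)=X_t(k)-\rho_kX_{t-g_k}(k+g_k)\quad(k<N),\qquad Z_t(N)=X_t(N).$$
Since $\rho^n-\rho^{g}\rho^{n-g}=0$, each $Z_t(k)$ is uncorrelated with all earlier observations of its unit. Hence the $Z_t(k)$ are pairwise uncorrelated, and $\operatorname{Var}Z_t(k)=1-\rho_k^2$.

Let $V$ be the space of real sequences $(\lambda_i)_{i\in\mathbb Z}$ satisfying $\lambda_i=\sum_la_l\lambda_{i-l}$ for all $i$. It is shift invariant and has dimension $p$, with coordinates $\lambda_0,\dots,\lambda_{p-1}$. Its elements decay geometrically as $i\to+\infty$. For $\lambda\in V$ define
$$u_k(i)=\frac{\lambda_i-\rho_k\lambda_{i+g_k}}{1-\rho_k^2}\quad(i\in\mathbb Z),\qquad L=\sum_{i\ge0}\sum_ku_k(i)Z_{t-i}(k).$$
For $i\ge0$ we have $\operatorname{Cov}(L,Z_{t-i}(k))=\lambda_i-\rho_k\lambda_{i+g_k}$. Downward induction on $k$, starting at $k=N$, gives
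$$\operatorname{Cov}(L,X_{t-i}(k))=\lambda_i\qquad(i\ge0,\ k\in J).\tag{4}$$

Consequently $\operatorname{Cov}(L,W)=\lambda_0$ for every unbiased estimator $W$. If $L$ is itself unbiased, then $\operatorname{Var}L=\lambda_0$ and $\operatorname{Var}W=\operatorname{Var}L+\operatorname{Var}(W-L)$. So **an unbiased $L$ is the unique BLUE, and its variance is $\lambda_0$.**

### Exactly one member is unbiased

The weight of $X_{t-i}$ in $L$ is
$$w_i=\sum_ku_k(i)e_k-\sum_{k:\,g_k\le i}\rho_ku_k(i-g_k)e_{k+g_k}\qquad(i\ge0).\tag{5}$$
Let $\bar w_i$, for $i\in\mathbb Z$, be the same expression without the restriction $g_k\le i$. Every coordinate of $\bar w$ is a sequence in $V$, and
$$w_i-\bar w_i=\sum_{k:\,g_k>i}\rho_ku_k(i-g_k)e_{k+g_k}\qquad(i\ge0).\tag{6}$$
Write $(\sigma\lambda)_i=\lambda_{i+1}$. The recurrence defining $V$ is $A(\sigma^{-1})\lambda=0$, so (3) gives $\mathbf 1^T\bar w_i=(F(\sigma)\lambda)_i=0$. The total weight at lag $i$ is therefore
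$$b_i:=\mathbf 1^Tw_i=\sum_{k:\,g_k>i}\rho_ku_k(i-g_k).\tag{7}$$
In particular, $b_i=0$ for $i\ge p$.

The linear map $\lambda\mapsto(b_0,\dots,b_{p-1})$ from $V$ to $\mathbb R^p$ is injective. Indeed, if all $b_i$ vanish, then (4) gives $\operatorname{Var}L=\sum_i\lambda_ib_i=0$, and (4) again gives $\lambda=0$. Since $\dim V=p$, the map is bijective. So exactly one $\lambda\in V$ has $b_i=\delta_{i0}$. We call it *optimal*. It does not depend on $t$, and it gives $L=\hat\mu_t$.

### The recursion

Take $\lambda$ optimal and $i>q$. Every $k$ with $g_k>i$ has $g_k=p$, so the terms of (7) are all equal. Their sum is zero, so each is zero. By (6),
$$w_i=\bar w_i\qquad(i>q).\tag{8}$$
The weight of $X_{t-i}$ in $\hat\mu_t-\sum_la_l\hat\mu_{t-l}$ is
$$r_i=w_i-\sum_{l=1}^pa_lw_{i-l},\tag{9}$$
where $w_i=0$ for $i<0$. Since $\bar w$ satisfies the recurrence defining $V$, (8) gives $r_i=0$ for $i>p+q$. This proves Theorem 2. ∎

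## 4. The explicit formulas: proof of Theorem 1

We now allow complex $\lambda$. Formulas (5)–(7) extend by linearity, and the map $\lambda\mapsto(b_0,\dots,b_{p-1})$ remains bijective after complexification.

Suppose $c$ satisfies (S3), and put $\lambda_i=\sum_mc_{0,m}d_m^i$. This sequence satisfies the recurrence defining $V$.

Condition (S3) says that $f_m(k+l)=(\rho/d_m)^lf_m(k)$ for $0\le l<g_k$. Also, $y_m$ equals $c_{0,m}$ on $J$. So for $k<N$, telescoping (1) gives
$$c_{0,m}(1-\rho_kd_m^{g_k})=(1-\rho^2)\sum_{l=0}^{g_k-1}(\rho d_m)^lf_m(k+l)=(1-\rho_k^2)f_m(k).\tag{10}$$
The two outer expressions also agree for $k=N$. Therefore
$$\phi_i:=\sum_md_m^if_m=\sum_k\sum_{l=0}^{g_k-1}\rho^lu_k(i-l)\,e_{k+l}.\tag{11}$$
Since $C^Te_j=\rho e_{j+1}$, a second telescoping gives
$$\phi_i-C^T\phi_{i-1}=\bar w_i.\tag{12}$$

Condition (S2) says that $\phi_0$ vanishes on $H$. By (11) and (6),
$$\text{(S2)}\iff u_k(-l)=0\ \text{ whenever }0<l<g_k\iff w_i=\bar w_i\ \text{ for all }i\ge1.\tag{13}$$
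When (S2) holds, we thus have $w_0=\phi_0$ and $b_i=0$ for $i\ge1$, and (S1) says that $b_0=1$.

Hence, if $c$ solves (S1)–(S3), then $\lambda$ is optimal, and
$$\operatorname{Var}\hat\mu_t=\lambda_0=\sum_mc_{0,m}.$$
By (9), (12) and (13),
$$\sum_{i\ge0}r_iz^i=A(z)\sum_{i\ge0}w_iz^i=(I-zC^T)\sum_m\frac{A(z)}{1-d_mz}\,f_m.$$
Each quotient $A(z)/(1-d_mz)$ is a polynomial of degree $p-1$. Its coefficient of $z^i$ is $v_i(d_m)$ for $0\le i\le p$. Comparing coefficients gives (2) with the stated $r_i$.

Finally, suppose $\mathbf Sc=0$. The same argument gives $b_i=0$ for all $i$, so $\lambda=0$. The $d_m$ are distinct, so every $c_{0,m}$ is zero. Then (10) and (S3) give $f_m=0$. Hence $y_m=0$ for all $m$, and $c=0$. So $\mathbf S$ has full column rank. ∎

## 5. Solvability: proof of Proposition 3

**(a)** Since the $d_m$ are distinct, the optimal sequence can be written as $\lambda_i=\sum_mc_{0,m}d_m^i$. For each $m$, (S3) is a system of $h$ equations in the $h$ unknowns $c_{j,m}$, $j\in H$. It is nonsingular, because with $c_{0,m}=0$ it forces $f_m=0$ by (10). Let $c$ be the resulting array.

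Here $q=0$, so (8) and (13) give (S2). Then $b_0=1$ gives (S1).

**(b)** Here $J=\{1,3,6\}$, $g_1=2$, $g_3=3$, $p=3$ and $q=1$. With $x=(z+1/z)/2$,
$$315F(z)=997-84(z^2+z^{-2})-40(z^3+z^{-3})=1165+240x-336x^2-320x^3.$$
The derivative $48(5-14x-20x^2)$ is negative at $\pm1$ and positive at $0$. So both critical points of $Q_3$ lie in $(-1,1)$, where $Q_3>0$. Its roots are therefore simple, and Assumption I holds. Assumption II follows from Theorem 1.

Let $\lambda$ be optimal. Then $\lambda_0=\operatorname{Var}\hat\mu_t>0$, since otherwise (4) would give $\lambda=0$. By (5), the equations $b_i=0$ for $i\ge1$ read
$$\begin{aligned}
971\lambda_1&=84\lambda_3+40\lambda_4,\\
992\lambda_2&=84(\lambda_0+\lambda_4)+40\lambda_5,\\
997\lambda_i&=84(\lambda_{i-2}+\lambda_{i+2})+40(\lambda_{i-3}+\lambda_{i+3})\qquad(i\ge3).
\end{aligned}$$
Put $K=\max_{i\ge1}|\lambda_i|$. These equations give $971K\le84\lambda_0+248K$, so $K<\lambda_0/8$ and $124K<16\lambda_0$. The first two equations now give
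$$|\lambda_1|<\tfrac{16}{971}\lambda_0,\qquad \lambda_2>\tfrac{68}{992}\lambda_0.$$
Hence $\lambda_2>2\lambda_1$.

By (7), the equation $b_2=0$ says that $u_3(-1)=0$, that is, $\lambda_{-1}=\lambda_2/8$. Thus
$$u_1(-1)=\tfrac{16}{15}\big(\lambda_{-1}-\tfrac14\lambda_1\big)=\tfrac2{15}(\lambda_2-2\lambda_1)\ne0.$$
By (6), $w_1\ne\bar w_1$. By (8), $w_i=\bar w_i$ for $i\ge2$. So (9) gives
$$r_4=-a_3(w_1-\bar w_1)\ne0.$$
Any finite family of distinct variables $X_{i,t}$ has a nonsingular covariance matrix. The term $r_4^TX_{t-4}$ therefore cannot be replaced by a combination of $X_t,\dots,X_{t-3}$, and (2) fails. By Theorem 1, the system (S1)–(S3) has no solution. ∎

The example also shows that the upper limit $p+q$ in Theorem 2 cannot be lowered in general.

## References

1. B. H. Baltagi and P. X. Wu, Unequally spaced panel data regressions with AR(1) disturbances, *Econometric Theory* 15 (1999), 814–823.
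2. J. Kowalski, Optimal estimation in rotation patterns, *Journal of Statistical Planning and Inference* 139 (2009).
3. J. Kowalski and J. Wesołowski, Exploring recursion for optimal estimators under cascade rotation, *Survey Methodology* 41(1) (2015); arXiv:1412.0995. Quotations and numbering refer to the arXiv version.
4. T. Nijman, M. Verbeek and A. van Soest, The efficiency of rotating-panel designs in an analysis-of-variance model, *Journal of Econometrics* 49 (1991), 373–399.
5. H. D. Patterson, Sampling on successive occasions with partial replacement of units, *Journal of the Royal Statistical Society B* 12 (1950), 241–255.
6. J. Wesołowski, Recursive optimal estimation in Szarkowski rotation scheme, *Statistics in Transition* 11 (2010).
7. J. Wesołowski, Rotation schemes and Chebyshev polynomials, *Statistics in Transition new series* 24 (2023). Cited from memory, for credit only.
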